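\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\size}[1]{\langle #1\rangle}

\begin{document}

\title{Menshov Spectra and Bohr Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a stationary ergodic random set of integers, or a uniformly
recurrent one, is a Menshov spectrum if and only if it meets every Bohr set.
For an arbitrary set of integers, meeting every Bohr set is necessary even for
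completeness in measure. Positive upper density in every Bohr set suffices for
representation in measure, and bounded gaps in every Bohr set suffice for
representation almost everywhere. The sufficient conditions hold on the line
too. For instance, every measurable function on $\RR$ is the sum of an almost
everywhere convergent series with frequencies $n+\{\sqrt2\,n^2\}$.
\end{abstract}
\maketitle

\section{Introduction}

We ask which sets of frequencies $\Lambda$ allow every measurable function to
be expanded in a series
\begin{equation}\label{rep}
f(x)=\sum_{\lambda\in\Lambda}c_\lambda e^{i\lambda x}.
\end{equation}
On the circle $\TT=\RR/2\pi\ZZ$ the set $\ZZ$ does, with convergence almost
everywhere (a.e.). This is Menshov's theorem, see \cite{Bary}.

Let $X$ be $\TT$ or $\RR$, and let $\Gamma$ be $\ZZ$ or $\RR$ respectively.
Throughout, $\Lambda\subset\Gamma$ has a bounded number of points in intervals
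of unit length. We write $e_\lambda(x)=e^{i\lambda x}$, and $L^0(X)$ for the
space of measurable functions with convergence in measure on bounded sets.

\begin{defn*}[\cite{KO01,KO03}]
$\Lambda$ is a \emph{Menshov spectrum} for $X$ if every $f\in L^0(X)$ has an
expansion (\ref{rep}) whose symmetric partial sums converge to $f$ a.e. If
they are only required to converge in $L^0(X)$, it is a \emph{Menshov spectrum
in measure}.
\end{defn*}

Either property implies that $\Lambda$ is \emph{complete}, by which we mean
that the $e_\lambda$ span a dense subspace of $L^0(X)$.

Arutyunyan \cite{Ar} proved that a symmetric set of integers containing
arbitrarily long segments is a Menshov spectrum. Kozma and Olevski\u\i{}
constructed very sparse Menshov spectra and showed that $\ZZ^+$ is one in
measure, though not a.e.\ \cite{KO01}; see also \cite{KO13}. They found a
perturbation of the integers which is a Menshov spectrum for $\RR$
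\cite{KO99}, and then proved that independent uniformly distributed
perturbations give one almost surely \cite{KO03}. These positive results
require $\Lambda$ to contain prescribed configurations, and in \cite{KO03}
independence serves to produce them. On the negative side, a Menshov spectrum
of integers has to meet every residue class \cite{KO01}. We are not aware of
an earlier criterion for any general class of sets.

The criteria below are in terms of Bohr sets. A \emph{Bohr neighbourhood} of
$\xi\in\Gamma$ is a set
\begin{equation}\label{bohr}
U(\xi,\rho)=\{\lambda\in\Gamma:\ |e^{i(\lambda-\xi)x_p}-1|<\rho,\
1\le p\le r\},
\end{equation}
where $x_1,\dots,x_r\in\RR$ and $\rho>0$. Any set of this form is a
\emph{Bohr set}. By upper density we mean
$d^*(A)=\limsup\#(A\cap I)/|I|$, over intervals with $|I|\to\infty$. Put
\[
\Lambda^\sharp=\{\xi\in\Gamma:\ d^*(\Lambda\cap U)>0
\text{ for every Bohr neighbourhood }U\text{ of }\xi\}.
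\]

\begin{thm}\label{measure}
{\rm(i)} If $\xi\in\Lambda^\sharp$, then $e_\xi$ is a limit in $L^0(X)$ of
polynomials with spectrum in $\Lambda$. If $\Lambda^\sharp$ is complete, in
particular if $\Lambda$ has positive upper density in every Bohr set, then
$\Lambda$ is a Menshov spectrum in measure.

{\rm(ii)} Conversely, let $\Lambda\subset\ZZ$ and $\xi\in\ZZ$. If $e_\xi$ is
such a limit, then $\Lambda$ meets $\xi+V-V$ for every $V\subset\ZZ$ with
$d^*(V)>0$. In particular it meets every Bohr neighbourhood of $\xi$.
\end{thm}

Thus a set of integers remains a Menshov spectrum in measure after the
deletion of any set of upper density zero if and only if it has positive upper
density in every Bohr set.

Next we consider convergence a.e. A set has \emph{bounded gaps} if it meets
every interval of some fixed length.

\begin{thm}\label{gaps}
If $\Lambda\cap U$ has bounded gaps for every Bohr set $U$, then $\Lambda$ is
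a Menshov spectrum for $X$. So is its intersection with any symmetric subset
of $\Gamma$ containing arbitrarily long segments.
\end{thm}

The case $\Lambda=\Gamma=\ZZ$ is Arutyunyan's theorem. For sets which are
homogeneous under translations we obtain a full characterization. A set
$\Lambda\subset\ZZ$ is \emph{uniformly recurrent} if every finite word of the
sequence $\one_\Lambda$ occurs in it with bounded gaps.

\begin{thm}\label{char}
Let $\Lambda\subset\ZZ$ be uniformly recurrent. Then the following are
equivalent:
\begin{enumerate}
\item[(a)] $\Lambda$ is a Menshov spectrum for $\TT$;
\item[(b)] $\Lambda$ is complete;
\item[(c)] $\Lambda$ meets every Bohr set.
\end{enumerate}
The same equivalence holds almost surely for any stationary ergodic random
subset of $\ZZ$.
\end{thm}

The theorem of \cite{KO03} turns out to be a case of a deterministic statement
about exponential sums.

\begin{thm}\label{weyl}
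Suppose that for some $\theta>0$, and for both $I=[0,N]$ and $I=[-N,0]$,
\begin{equation}\label{sums}
\sum_{\lambda\in\Lambda\cap I}e^{i\lambda x}
=\theta\int_Ie^{i\lambda x}\,d\lambda+o(N),\qquad N\to\infty,
\end{equation}
uniformly for $|x|\le\pi$ if $X=\TT$, and uniformly on every bounded interval
if $X=\RR$. Then $\Lambda$ is a Menshov spectrum for $X$.
\end{thm}

For the random spectrum of \cite{KO03}, the expectation of the sum is the
integral up to $O(1)$, and (\ref{sums}) follows from Hoeffding's inequality on
a fine grid of $x$. By Weyl's estimate, (\ref{sums}) also holds for the
sequence $n+\{\alpha n^2\}$, where $\alpha$ is irrational and $\{\cdot\}$ is
the fractional part. On the circle it holds for the integers with an even
number of prime factors, by Davenport's estimate \cite{Da}, and for
\[
\{n:\ \dist(\alpha n^2-\tfrac12,\ZZ)<\rho\}.
\]
For small $\rho$ this last set has small density, has no long segments, and
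never contains both $l$ and $2l$. In contrast, the set
$\{n:\dist(\alpha n,\ZZ)>\rho\}$ has density close to $1$ and is not complete.

For dependent random perturbations we have the following criterion.

\begin{thm}\label{pert}
Let $r(n)$, $n\in\ZZ$, be a bounded, stationary, weakly mixing sequence of
real random variables. The numbers $n+r(n)$ almost surely form a Menshov
spectrum for $\RR$ if and only if the distribution of $r(0)$ has infinite
support.
\end{thm}

The main difficulty is that a set of positive density need not contain a
translate of the spectrum of a given polynomial $H$, even if no Bohr set
prevents it. We cut $H$ into pieces with disjoint supports, each of which is
close in measure to a polynomial whose spectrum can be translated into
$\Lambda$. The cutting comes from a strategy in Ebert's hat guessing game, and
the translations come from Szemer\'edi's theorem.

Several ideas are borrowed. Strategies that win the game with probability
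close to $1$, for any number of colours, are due to Lenstra and Seroussi
\cite{LS}, and we use a variant of them. The iteration in \S\ref{iteration} is
a randomized form of the Riesz product argument of \cite{KO01}. The eigenvalue
count in \S\ref{necessity} goes back to Landau \cite{La}. Bohr sets were used
by Meyer \cite{Me} and Godefroy \cite{Go} to study spectra of measures and
limits in measure of sequences bounded in $L^1$; no such bound is available
here. For spans of exponentials in $L^p$, $0<p<1$, see \cite{Sh,Al}, and for
completeness of Bohr sets on proper parts of the circle see \cite{BFLT}.

\section{Preliminaries}

\subsection{{}}
Functions on $\TT$ are regarded as periodic functions on $\RR$. Let $\mm$ be
the probability measure with density $2^{-|k|}/6\pi$ on $[2\pi k,2\pi(k+1))$.
On periodic sets it agrees with normalized Lebesgue measure. The subadditive
functional
\[
\|f\|_0=\int\min(|f|,1)\,d\mm
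\]
defines the topology of $L^0(X)$. We write $[D]=\{1,\dots,D\}$.

For a polynomial $P=\sum\widehat P(\lambda)e_\lambda$ with real frequencies,
$\spec P$ is the set of these frequencies and $\deg P$ is their largest
modulus. Put
\[
P^*(x)=\max_{a\le b}\Big|\sum_{a\le\lambda\le b}\widehat P(\lambda)
e^{i\lambda x}\Big|,\qquad \size P=\#\spec P+\|\widehat P\|_1 .
\]
Both are subadditive in $P$, and $\size{PQ}\le\size P\size Q$. We say that $Q$
\emph{follows} $P$ if all its frequencies have modulus greater than $\deg P$.
Moving each frequency of $P$ by at most $\delta$ changes $P(x)$ by at most
$\delta|x|\,\|\widehat P\|_1$. The same is true of $P^*(x)$ if the order of
the frequencies is preserved.

\subsection{{}}
We shall use random polynomials
\begin{equation}\label{Q}
Q=M^{-1/2}\sum_{s=1}^M\zeta_se_{t_s},\qquad t_1<\dots<t_M,
\end{equation}
where the $\zeta_s$ are independent and uniform on $\{\pm1,\pm i\}$. For each
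$x$ we have $\EE|Q(x)|\le1$, and $\EE Q^*(x)\le4$ by Doob's inequality. If the
$t_s$ are more than $2\deg P$ apart, then $PQ$ consists of $M$ disjoint
blocks, and an interval of frequencies cuts at most two of them. Hence (compare
\cite[(4)]{KO03})
\begin{equation}\label{block}
\EE(PQ)^*(x)\le4|P(x)|+2M^{-1/2}\|\widehat P\|_1 .
\end{equation}

\subsection{{}}
A \emph{system} is a probability space $(Y,\mu)$ with an invertible measure
preserving map $T$. We need four classical facts; for the first three see
\cite{Fu}.

\smallskip
(S) \emph{Given $\beta>0$ and $K$, there are $D$ and $\beta'>0$ such that in
any system, each set $C$ with $\mu(C)\ge\beta$ satisfies}
\begin{equation}\label{rec}
\mu\Big(\bigcap_{|s|\le K}T^{-sd}C\Big)\ge\beta'
\end{equation}
\emph{for some $d\in[D]$.}

This is Szemer\'edi's theorem \cite{Sz}. Indeed, the points which visit $C$ at
$\beta D/2$ or more of the times $1,\dots,D$ have measure at least $\beta/2$.
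For large $D$ these times contain a progression of length $2K+1$, so
$\beta'=\beta/2D^2$ works.

\smallskip
(F) \emph{For $A\subset\ZZ$ there are a system and a set $A_0$ with
$\mu(A_0)=d^*(A)$ such that
$d^*(\bigcap_{n\in B}(A-n))\ge\mu(\bigcap_{n\in B}T^{-n}A_0)$ for all finite
$B\subset\ZZ$} (Furstenberg).

\smallskip
(K) \emph{In any system, $\one_{A_0}=g+w$, where $0\le g\le1$,
$\int g=\mu(A_0)$, and $g$ is in the closed span of the eigenfunctions of $T$,
while for each $\phi\in L^2$ we have $\int\phi\cdot(w\circ T^n)\to0$ as
$n\to+\infty$ outside a set of natural density zero} (Koopman and von
Neumann).

\smallskip
(W) \emph{If $T$ is ergodic and $f$ is bounded, then for almost every $y$ the
mean $\lim N^{-1}\sum_{n=1}^Nf(T^ny)e^{inx}$ exists for all $x$, and vanishes
unless $e^{ix}$ is an eigenvalue of $T$} (Wiener and Wintner \cite{WW}).

\section{The main lemma}

\subsection{{}}
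A family of integers is \emph{$L$-independent} if no nontrivial combination of
them with integer coefficients in $[-L,L]$ vanishes. When such a family is
chosen term by term, each step excludes only a bounded number of values.

\begin{lem}\label{main}
For every $m$ and $0<\eps<\frac12$ there are $k$ and $C$, and for every
$\beta>0$ there are further $D$, $L$ and $\gamma>0$, with the following
property. Let $A_1,\dots,A_m$ be sets in a system, and let $l_{j,b}$
$(j\in[k]$, $b\in[m])$ be $L$-independent integers such that
\begin{equation}\label{hyp}
\mu\Big(\bigcap_{b=1}^mT^{-d_bl_{j,b}}A_b\Big)\ge\beta
\quad\text{for all }j\in[k]\text{ and }d_1,\dots,d_m\in[D].
\end{equation}
Then there are disjoint sets $S_1,\dots,S_k\subset\TT$ and polynomials
$G_{j,b}$ with integer spectrum such that
\begin{enumerate}
\item[(i)] $\size{G_{j,b}}\le C$ and $\deg G_{j,b}\le L\max_{i,c}|l_{i,c}|$;
\item[(ii)] $\mm(\bigcup S_j)>1-\eps$, and
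$\sum_j|G_{j,b}-\one_{S_j}|<\eps$ on $\bigcup S_j$ for each $b$;
\item[(iii)] $\mu\big(\bigcap_b\bigcap_{n\in\spec G_{j,b}}T^{-n}A_b\big)
\ge\gamma$ for each $j$.
\end{enumerate}
\end{lem}

So the polynomials $G_{j,1},\dots,G_{j,m}$ are nearly the same function,
although a common translation takes their spectra into $m$ sets of return
times which may be disjoint. It will be important that $k$ and $C$ do not
depend on $\beta$.

\subsection{{}}
Consider the torus of points $z=(z_{j,b})$, $|z_{j,b}|=1$, with Haar measure.
Think of $z_j=(z_{j,1},\dots,z_{j,m})$ as the hat of player $j$, who sees all
the other hats.

\begin{lem}\label{hats}
For every $m$ and $0<\eps<\frac12$ there are $k$ and trigonometric polynomials
$R_1(z),\dots,R_k(z)$, where $R_j$ does not depend on $z_j$, such that the
disjoint open sets
\[
\Omega_j=\Big\{z:\ |z_{j,b}R_j(z)-1|+\sum_{i\ne j}|R_i(z)|<\eps
\text{ for all }b\Big\}
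\]
have total measure greater than $1-\eps$.
\end{lem}

\begin{proof}
Call the hat $z_j$ white if $|z_{j,b}-1|<\eps/2$ for all $b$, and let $\chi_j$
be the indicator of this event. Fix $n>4/\eps$. Take $k=(n-1)r$ players,
labelled $j=(a,p)$ with $a\in[n-1]$ and $p\in[r]$, and call $a$ the group of
the player. Put
\[
s=\sum_{a,p}a\chi_{a,p}\pmod n .
\]
Let $R^0_{a,p}=1$ if $s-a\chi_{a,p}\equiv0$ and $\chi_{a,p'}=0$ for all
$p'<p$, and let $R^0_{a,p}=0$ otherwise. This function does not depend on
$z_{a,p}$.

As $r\to\infty$, the contribution of group $1$ to $s$ becomes equidistributed
modulo $n$, and hence so does $s$. So for large $r$, with probability greater
than $1-\eps/2$, we have $s\not\equiv0$ and each group has a white hat. In
that case $R^0_{a,p}=1$ forces $\chi_{a,p}=1$ and $a\equiv s$. Therefore
exactly one player has $R_j^0=1$, namely the first one with a white hat in
group $s$.

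It remains to approximate each $R_j^0$ by a polynomial $R_j$ in the same
variables, so that $\sum_j|R_j-R_j^0|<\eps/2$ outside a set of measure
$\eps/2$.
\end{proof}

\subsection{{}}
In the next lemma each player's set must recur in the directions of all the
other players, while the set itself depends on the player's own directions.

\begin{lem}\label{simul}
Given $k$, $m$, $K$ and $\beta>0$, there are $D$ and $\gamma>0$ with the
following property. In a system, let $C_j(d_1,\dots,d_m)$, for $j\in[k]$ and
$d_b\in[D]$, be sets of measure at least $\beta$, and let $l_{j,b}$ be
integers. Then there are $d_{j,b}\in[D]$ such that for every $j$
\begin{equation}\label{box}
\mu\Big(\bigcap_{n\in\Pi_j}T^{-n}C_j(d_{j,1},\dots,d_{j,m})\Big)\ge\gamma,
\end{equation}
where $\Pi_j=\{\sum_{i\ne j}\sum_bs_{i,b}d_{i,b}l_{i,b}:\
s_{i,b}\in\ZZ,\ |s_{i,b}|\le K\}$.
\end{lem}

\begin{proof}
Call a set $R$ of positive integers \emph{$(\beta,\beta')$-recurrent} if, in
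any system, each set $C$ with $\mu(C)\ge\beta$ satisfies (\ref{rec}) for some
$d\in R$.

We claim that for all $\beta$ and $r$ there are $D$ and $0<\beta'\le\beta$
such that any partition of $[D]$ into $r$ classes has a
$(\beta,\beta')$-recurrent class. Take $D$ and $\beta'$ from (S), applied to
$\beta^r$. If each class failed for some set in some system, the product of
these $r$ sets would contradict (S) in the product system.

We now use the standard product argument of Ramsey theory. Number the pairs
$(j,b)$ by $p=1,\dots,km$. Put $\beta_1=\beta$, and let $D_p$ and
$\beta_{p+1}$ be given by the claim for $\beta_p$ and
$r=k^{D_1\cdots D_{p-1}}$. Set $D=\max D_p$ and $\gamma=\beta_{km+1}$.

Every colouring of $\prod_p[D_p]$ in $k$ colours is constant on a product
$\prod_pR_p$ in which $R_p$ is $(\beta_p,\beta_{p+1})$-recurrent. To see this,
partition the last factor according to the colouring induced on the product of
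the others. Select a recurrent class, and repeat with the colouring that it
induces.

If the lemma fails, colour each $(d_p)$ by some $j$ for which (\ref{box}) is
false, and take such a product, of colour $j$. Choose $d_p\in R_p$ arbitrarily
for the indices $p$ of the pairs $(j,b)$. This fixes the set
$C=C_j(d_{j,1},\dots,d_{j,m})$. Go through the other indices in increasing
order. On reaching $p$ we have $\mu(C)\ge\beta_p$. Applying the recurrence of
$R_p$ to the map $T^{l_p}$, choose $d_p\in R_p$ and replace $C$ by
$\bigcap_{|s|\le K}T^{-sd_pl_p}C$, of measure at least $\beta_{p+1}$. At the
end we have a point of colour $j$ which satisfies (\ref{box}), a
contradiction.
\end{proof}

\subsection{{}}
We can now prove Lemma \ref{main}. Take $k$, $R_j$ and $\Omega_j$ from Lemma
\ref{hats}. Since $\bigcup\Omega_j$ is open, there is a real trigonometric
polynomial $\Phi\le\one_{\bigcup\Omega_j}$ with mean greater than $1-\eps$.
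Let $K\ge1$ bound the degrees of $\Phi$ and of the $R_j$ in each variable.
Take $D$ and $\gamma$ from Lemma \ref{simul}, and put $L=kmKD$.

Apply Lemma \ref{simul} to the sets in (\ref{hyp}), and define
\[
z_{j,b}(x)=\exp(id_{j,b}l_{j,b}x),\qquad
G_{j,b}(x)=z_{j,b}(x)R_j(z(x)),\qquad S_j=z^{-1}(\Omega_j).
\]
Then (i) holds with a constant $C$ determined by the $R_j$. By
$L$-independence, $\Phi(z(x))$ has the same mean as $\Phi$. Together with the
definition of $\Omega_j$ this gives (ii). Finally, $R_j$ does not depend on
$z_j$, so $\spec G_{j,b}\subset d_{j,b}l_{j,b}+\Pi_j$, and (iii) follows from
(\ref{box}).\qed

\section{Proof of Theorem \ref{measure}}

\subsection{{}}
We first apply the main lemma to a set of positive density.

\begin{lem}\label{cut}
For every $m$ and $0<\eps<\frac12$ there are $k$ and $C$ such that each
$A\subset\ZZ$ with $d^*(A)>0$ admits a Bohr neighbourhood $V\subset\ZZ$ of $0$
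with the following property. If $\spec H\subset V$ and $\size H\le m$, then
there are disjoint sets $S_1,\dots,S_k\subset\TT$ and polynomials $P_j$ with
integer spectrum and $\size{P_j}\le C$ such that
\[
\mm\Big(\bigcup S_j\Big)>1-\eps,\qquad
\sum_j|P_j-\one_{S_j}H|\le\eps\ \text{ on }\bigcup S_j,
\]
and $A$ contains infinitely many translates of each $\spec P_j$.
\end{lem}

\begin{proof}
Take $A_0$ from (F) and write $f=\one_{A_0}=g+w$ as in (K). We shall apply
Lemma \ref{main} with $m$, $\eps/m$ and $\beta=\frac12d^*(A)^m$. Approximating
$g$ by a finite sum of eigenfunctions, we find a Bohr neighbourhood $V$ of $0$
such that
\[
\|g\circ T^n-g\|_1<\beta/4m,\qquad n\in V.
\]
Let $\spec H\subset\{q_1,\dots,q_m\}\subset V$, with the $q_b$ distinct, and
put $A_b=T^{-q_b}A_0$.

Choose $L$-independent positive integers $l_{j,b}$ one at a time, in
lexicographic order. We require of $l=l_{j,b}$ that for all $d\in[D]$
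\[
dl\in V,\qquad\Big|\int\phi\cdot(w\circ T^{q_b+dl})\,d\mu\Big|<\beta/2m,
\]
where $\phi$ runs over the finitely many functions
\[
g^{m-b}\prod_{c<b}f\circ T^{q_c+d_cl_{j,c}},\qquad d_c\in[D].
\]
The first condition holds on a Bohr set, which has bounded gaps, and the
second fails only on a set of natural density zero. So the choice is possible.

Since $\|g\circ T^{q_b+dl}-g\|_1<\beta/2m$, we get
\[
\int\phi\cdot(f\circ T^{q_b+dl})\,d\mu\ge\int\phi g\,d\mu-\beta/m .
\]
Start from $\int g^m\ge2\beta$ and use this for $b=1,\dots,m$. The result is
(\ref{hyp}). The polynomials $P_j=\sum_b\widehat H(q_b)e_{q_b}G_{j,b}$ are
then as required, the last property following from (iii) and (F).
\end{proof}

\subsection{{}}
The translations in Lemma \ref{cut} multiply the pieces by exponentials that
we do not control. We can therefore prescribe the size of a correction but not
its argument. This is enough, because a planar random walk is recurrent.

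Fix $0<\eps<1$ and put $h(z)=\min(1,(|z|-\eps)_+)$. Let $W$ be a standard
complex Gaussian variable, $\EE|W|^2=1$, and define
\[
u_0(z)=\min(|z|,1),\qquad u_{n+1}(z)=\EE\,u_n(z-h(z)W).
\]
Then $0\le u_n\le1$, the function $u_n$ is $2^n$-Lipschitz, and
\begin{equation}\label{walk}
\limsup_{n\to\infty}u_n(z)\le\eps\quad\text{for all }z.
\end{equation}
Indeed, $u_n(z)=\EE u_0(Z_n)$ for the Markov chain with $Z_0=z$ and
$Z_{n+1}=Z_n-h(Z_n)W_n$. Outside the disc $|z|\le1+\eps$ this is the Gaussian
random walk, so it returns to that disc almost surely. From
$\eps<|z|\le1+\eps$ it jumps into $|z|\le\eps$ whenever $W_n$ is within $\eps$
of $(1+\eps)z/|z|$, and the probability of this is a positive constant. So the
chain almost surely reaches the disc $|z|\le\eps$, where it stops.

Let $\psi$ be a $(2/\eps)$-Lipschitz function with values in $[0,1]$, equal to
$1$ for $|z|\le\eps/2$ and to $0$ for $|z|\ge\eps$. Set
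\[
J(H,P)=\|H-P\|_0+\int\psi(H)\min(P^*,1)\,d\mm .
\]
Using $(P'+P'')^*\le P'^*+P''^*$ and
$\psi(H)\le\psi(H-P')+\frac2\eps\min(P'^*,1)$, we obtain
\begin{equation}\label{J}
J(H,P'+P'')\le J(H-P',P'')+\frac3\eps\int_{|H|<\eps}\min(P'^*,1)\,d\mm .
\end{equation}

\begin{lem}\label{steps}
For all $n\ge0$, $m$ and $\eta>0$ there is $C=C(\eps,n,m,\eta)$ such that each
$A\subset\ZZ$ with $0\in A^\sharp$ admits a Bohr neighbourhood $V\subset\ZZ$
of $0$ with the following property. If $\spec H\subset V$ and $\size H\le m$,
then for every $N_0$ there is a polynomial $P$ such that
\[
\spec P\subset A\setminus[-N_0,N_0],\qquad\size P\le C,\qquad
J(H,P)\le\int u_n(H)\,d\mm+\eta .
\]
\end{lem}

\begin{proof}
For $n=0$ take $P=0$. To pass from $n$ to $n+1$, we first fix constants that
do not depend on $A$. Let $\tau>0$ be small in terms of $\eps$, $n$ and
$\eta$. Choose an algebraic polynomial $p$ with $|p(z,\bar z)-h(z)|\le\tau$
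for $|z|\le m$. There is $m_1$ such that $H_1=p(H,\overline H)$ satisfies
$\size{H_1}\le m_1$ whenever $\size H\le m$. Let $k$ and $C_1$ be given by
Lemma \ref{cut} for $m_1$ and $\tau$.

Take $M$ so large that $2kC_1M^{-1/2}\le\tau$ and that
\begin{equation}\label{clt}
\EE\,u_n(z-h(z)Q(x))\le u_{n+1}(z)+\tau
\end{equation}
for all $z$, $x$ and all $Q$ of the form (\ref{Q}). This is possible by
Lindeberg's central limit theorem: the variables $\zeta_se^{it_sx}$ are
independent, bounded and centred, with the covariance of $W$, and the test
functions are uniformly bounded and uniformly Lipschitz. Put $m_2=m+2kMC_1$.

Now let $A$ be given. Let $V'$ be the neighbourhood provided by the induction
hypothesis for $n$, $m_2$ and $\eta/2$. Since $d^*(A\cap V')>0$, Lemma
\ref{cut} applies to $A\cap V'$ and gives a neighbourhood $V''$. Choose
$V\subset V'$ so small that $\spec H\subset V$ implies $\spec H_1\subset V''$.

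Given $H$ and $N_0$, take $S_j$ and $P_j$ from Lemma \ref{cut} for $H_1$. For
each $j$ choose $M$ integers $t$, more than $2\deg P_j$ apart, with
\[
t+\spec P_j\subset(A\cap V')\setminus[-N_0,N_0].
\]
Let $Q_j$ be the random polynomial (\ref{Q}) with these frequencies, and put
$P'=\sum_jP_jQ_j$.

On $S_j$ we have $\EE|P'-h(H)Q_j|\le2\tau$, so (\ref{clt}) gives
\[
\EE\,u_n(H-P')\le u_{n+1}(H)+(2^{n+1}+1)\tau .
\]
At the points of $S_j$ where $|H|<\eps$ we have $\sum_i|P_i|\le2\tau$, so
$\EE P'^*\le9\tau$ by (\ref{block}). The complement of $\bigcup S_j$ has
measure less than $\tau$. Since $\tau$ is small, some outcome satisfies
\[
\int u_n(H-P')\,d\mm+\frac3\eps\int_{|H|<\eps}\min(P'^*,1)\,d\mm
\le\int u_{n+1}(H)\,d\mm+\frac\eta2 .
\]
We have $\spec(H-P')\subset V'$ and $\size{H-P'}\le m_2$. The induction
hypothesis, applied to $H-P'$, gives a polynomial $P''$. By (\ref{J}),
$P=P'+P''$ is as required.
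\end{proof}

\subsection{{}}
We return to a general $\Lambda\subset\Gamma$.

\begin{lem}\label{one}
Let $\xi\in\Lambda^\sharp$, $0<\eta<1$ and $N_0>0$. There is a polynomial $P$
with spectrum in $\Lambda\setminus[-N_0,N_0]$ such that $\|e_\xi-P\|_0<\eta$
and every symmetric partial sum of $P$ is within $\|\cdot\|_0$-distance $\eta$
of a function bounded by $1$.
\end{lem}

\begin{proof}
Take an integer $r>4/\eta$ and put $\eps=\eta/8r$. Divide $\TT$ into $r$ equal
arcs. Fej\'er means of their indicators, of a common high order, give
polynomials $H_i\ge0$ with
\[
\sum_iH_i=1,\qquad\mm\{H_i>\eps/2\}\le2/r .
\]
By (\ref{walk}) there is $n$ with $\int u_n(H_i)\,d\mm\le2\eps$ for all $i$.
Let $C=C(\eps,n,\max\size{H_i},\eps)$. Choose $0<\delta<\frac12$ with
$\delta C\int|x|\,d\mm\le\eps$, and put
\[
A=\{q\in\ZZ:\ \dist(\xi+q,\Lambda)<\delta\}.
\]
Then $0\in A^\sharp$. This is clear if $\Gamma=\ZZ$. If $\Gamma=\RR$ and
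$V\subset\ZZ$ is a Bohr neighbourhood of $0$, then $\xi+V+(-\delta,\delta)$
contains a Bohr neighbourhood of $\xi$: add $2\pi$ to the points $x_p$ in
(\ref{bohr}) and decrease $\rho$. Hence $d^*(A\cap V)>0$.

Let $V$ be given by Lemma \ref{steps}, and choose an integer $l\ne0$ with
$l\cdot\spec H_i\subset V$ for all $i$. Replace $H_i(x)$ by $H_i(lx)$, which
preserves all the properties above. The lemma gives polynomials $P_i$ with
spectrum in $A$ and $J(H_i,P_i)\le3\eps$. Move each frequency of $e_\xi P_i$
by less than $\delta$ into $\Lambda$, and call the result $\widetilde P_i$.
Then
\[
\|e_\xi H_i-\widetilde P_i\|_0\le4\eps,\qquad
\|\widetilde P_i^*\|_0\le4\eps+2/r .
\]
Choosing the $P_i$ in turn, we may assume that $\spec\widetilde P_i$ avoids
$[-N_0,N_0]$ and that $\widetilde P_i$ follows the previous ones.

Put $P=\sum\widetilde P_i$. Then $\|e_\xi-P\|_0\le4r\eps<\eta$, and each
symmetric partial sum of $P$ is within $4r\eps+2/r<\eta$ of
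$e_\xi(H_1+\dots+H_{i-1})$ for some $i$.
\end{proof}

This proves the first assertion of Theorem \ref{measure}(i). For the second,
let $F$ be a polynomial with spectrum in $\Lambda^\sharp$ and let $0<\eta<1$.
Write $F$ as a sum of $M$ copies of $F/M$, where
$\|\widehat F\|_1/M\le\eta$, and write each copy as a sum of monomials
$ae_\xi$. Every initial segment of the resulting sum has norm at most
$\|F\|_0+\eta$, and every $|a|\le\eta$.

Replace each $e_\xi$ by a polynomial from Lemma \ref{one}, with accuracy
$\eta$ divided by the number of monomials, so that each follows the previous
ones. We obtain a polynomial $P$ with spectrum in
$\Lambda\setminus[-N_0,N_0]$ and $\|F-P\|_0\le\eta$, all of whose symmetric
partial sums have norm at most $\|F\|_0+3\eta$.

Suppose that $\Lambda^\sharp$ is complete, and let $f_1=f\in L^0(X)$. Given
$f_n$, choose $F$ as above with $\|f_n-F\|_0\le2^{-n}$. Let $P_n$ be the
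corresponding polynomial for $\eta=2^{-n}$, following the previous ones, and
put $f_{n+1}=f_n-P_n$. Then $\|f_{n+1}\|_0\le2^{1-n}$, and the symmetric
partial sums of the series $\sum P_n$ converge to $f$ in measure. This proves
(i).

\subsection{{}}\label{necessity}
To prove (ii) we may take $\xi=0$. Let $P$ be a polynomial with integer
spectrum disjoint from $V-V$, and let $E=\{|1-P|>\frac14\}\subset\TT$. We
claim that
\begin{equation}\label{far}
\mm(E)\ge\tfrac12d^*(V).
\end{equation}

Suppose not. Take intervals $I\subset\ZZ$ with $|I|\to\infty$ and
$\#(V\cap I)/|I|\to d^*(V)$. Let $\sigma_i\in[0,1]$ be the eigenvalues of the
form $\int_E|v|^2d\mm$ on the polynomials $v$ with spectrum in $I$. Then
\[
\sum\sigma_i=\mm(E)|I|,\qquad
\sum\sigma_i^2=\sum_{n,n'\in I}|\widehat{\one_E}(n-n')|^2=(\mm(E)-o(1))|I|.
\]
For fixed $\tau>0$, the number of eigenvalues exceeding $\tau$ is therefore at
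most
\[
\sum\sigma_i+\tau^{-1}\sum\sigma_i(1-\sigma_i)=(\mm(E)+o(1))|I|
<\tfrac12\#(V\cap I).
\]
Hence the polynomials with spectrum in $V\cap I$ contain a subspace of
dimension at least $\frac12\#(V\cap I)$ on which
$\int_E|v|^2d\mm\le\tau\|v\|_2^2$.

Let $\Pi$ be the orthogonal projection onto this subspace. Computing its
trace, we find $n\in V\cap I$ such that $v=\Pi e_n$ satisfies
$\int e_n\bar v\,d\mm\ge\frac12$. The spectrum of $Pe_n$ misses $V$, so $Pe_n$
is orthogonal to $v$. As $\|v\|_2\le1$,
\[
\tfrac12\le\Big|\int(1-P)e_n\bar v\,d\mm\Big|
\le\tfrac14+\|1-P\|_2\sqrt\tau .
\]
This is false for small $\tau$, which proves (\ref{far}).

Thus $1$ is not a limit in measure of such polynomials $P$. Finally,
$U(0,\rho)\supset V-V$ for $V=U(0,\rho/2)$, which has positive density.\qed

\section{Proofs of Theorems \ref{gaps}--\ref{pert}}

\subsection{{}}
All four theorems rest on the following statement, which is proved in
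\S\ref{iteration}.

\begin{prop*}
Suppose that for every polynomial $F$ with spectrum in $\Gamma$ and every
$0<\eps<\frac12$ there are $k$ and $C$ such that, for all $M$, $N_0$ and
$\delta>0$, one can find disjoint sets $S_j\subset\RR$, polynomials $P_j^\pm$
and numbers $t_{j,s}$ $(j\in[k]$, $s\in[M])$ which satisfy, for both signs,
\begin{enumerate}
\item[(a)] $\mm(\bigcup S_j)>1-\eps$, and
$\sum_j|P_j^\pm-\one_{S_j}F|\le\eps$ on $\bigcup S_j$;
\item[(b)] $\|\widehat{P_j^\pm}\|_1\le C$;
\item[(c)] $t_{j,1}>N_0+\Delta$ and $t_{j,s+1}>t_{j,s}+2\Delta$, where
$\Delta=1+\max_{j,\pm}\deg P_j^\pm$;
\item[(d)] $\spec P_j^\pm\pm t_{j,s}\subset\Lambda+(-\delta,\delta)$.
\end{enumerate}
Then $\Lambda$ is a Menshov spectrum for $X$.
\end{prop*}

\begin{cor*}
Suppose that $\Lambda^+,\Lambda^-\subset\Gamma$ are complete, that
$\nu_s\to+\infty$, and that $\dist(\xi\pm\nu_s,\Lambda)\to0$ for every
$\xi\in\Lambda^\pm$. Then $\Lambda$ is a Menshov spectrum for $X$.
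\end{cor*}

Indeed, take $k=1$, let $P_1^\pm$ be approximations to $F$ with spectrum in
$\Lambda^\pm$, and choose the $t_{1,s}$ among the $\nu_s$.

\subsection{{}}
To prove Theorem \ref{gaps}, let $\nu_s\to+\infty$ be integer centres of
segments of the given symmetric set whose lengths tend to infinity. Passing to
a subsequence, assume that $\Lambda\mp\nu_s$ converge locally to sets
$\Lambda^\pm$. These again have a bounded number of points in unit intervals.
By Theorem \ref{measure} and the Corollary, it suffices to show that
$\Lambda^\pm$ meet every Bohr set $U(\xi,\rho)$ with bounded gaps.

There is $\nu\in\ZZ$ such that $\nu_s\in U(\nu,\rho/4)$ for infinitely many
$s$. The set $\Lambda\cap U(\xi\pm\nu,\rho/4)$ meets every interval of some
length $R$. For these $s$, so does $(\Lambda\mp\nu_s)\cap U(\xi,\rho/2)$. In
the limit, $\Lambda^\pm\cap U(\xi,\rho)$ meets every closed interval of length
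$R$.\qed

\subsection{{}}\label{stationary}
In Theorem \ref{char}, (a) obviously implies (b), and (b) implies (c) by
Theorem \ref{measure}(ii). It remains to derive (a) from (c).

Let $\Lambda$ be uniformly recurrent, so that the closure $Y$ of the shift
orbit of $\one_\Lambda$ is minimal. Given a Bohr set $U$, consider the product
of $Y$ with the rotation of $\TT^r$ by $(x_1,\dots,x_r)$. A minimal subset of
$Y\times\TT^r$ projects onto $Y$. Its translates in the second coordinate are
minimal and cover the product. So every orbit which enters an open set does so
with bounded gaps. In particular $\Lambda\cap U$, being nonempty, has bounded
gaps, and Theorem \ref{gaps} applies.

Now let $\Lambda$ be stationary and ergodic. We first show that almost surely
$\Lambda\subset\Lambda^\sharp$. By stationarity it is enough to treat the
point $0$. Write $\bar d$ for upper density along the intervals $[1,N]$.

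Fix a Bohr neighbourhood $U$ of $0$, and let $Z$ be the event that
$0\in\Lambda$ and $\bar d(\Lambda\cap U)=0$. If $Z$ has positive probability,
the ergodic theorem gives a realization for which the set
$B=\{n:\Lambda-n\in Z\}\subset\Lambda$ has $\bar d(B)>0$. Cover $\ZZ$ by
finitely many sets $V$ with $V-V\subset U$. One of them has
$\bar d(B\cap V)>0$. For $n\in B\cap V$ we have
$(B\cap V)-n\subset(\Lambda-n)\cap U$, which contradicts $n\in B$. So $Z$ is
null.

Let $\mathcal E$ be the countable group of $x$ for which $e^{ix}$ is an
eigenvalue of the shift. Discard the events $Z$ for the countably many $U$
with all $x_p\in\mathcal E$ and $\rho$ rational, and discard the exceptional
event in (W). Suppose that $0\in\Lambda$, and let $U$ be any Bohr
neighbourhood of $0$. Let $\Phi$ be a product of triangle functions on
$\TT^r$, so narrow that $\phi(n)=\Phi(nx_1,\dots,nx_r)$ vanishes outside $U$.
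The Fourier coefficients $\widehat\Phi(k)$ are nonnegative and summable.

Keep only the terms with $\sum k_px_p\in\mathcal E$, and call the resulting
functions $\Phi'$ and $\phi'$. Then $\Phi'$ is the average of the translates
of $\Phi$ by a closed subgroup, so $\phi'\ge0$. Also $\phi'(0)>0$, and $\phi'$
is a uniformly convergent sum of exponentials with frequencies in
$\mathcal E$. So $\phi'$ exceeds a positive constant on one of our countably
many neighbourhoods, and $\one_\Lambda\phi'$ has positive mean. By (W),
$\one_\Lambda\phi$ has the same mean. Hence $d^*(\Lambda\cap U)>0$, and
$0\in\Lambda^\sharp$.

A Bohr set contains a Bohr neighbourhood of each of its points. So if (c)
holds, $\Lambda$ has positive upper density in every Bohr set, and it is
complete by Theorem \ref{measure}. The Corollary now applies with
$\Lambda^\pm=\Lambda$, because of the following fact.

\emph{If $T$ is a measure preserving homeomorphism of a compact metric space,
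then for almost every $y$ there are $\nu_s\to+\infty$ with $T^{\nu_s}y\to y$
and $T^{-\nu_s}y\to y$.}

Indeed, let $O$ belong to a countable base and let $N\ge1$. The points
$y\in O$ for which no $\nu\ge N$ has $T^\nu y,T^{-\nu}y\in O$ form a null set,
by (S) applied to this set and to $T^N$.\qed

\subsection{{}}
In Theorem \ref{pert}, let $\Sigma$ be the support of the distribution of
$r(0)$. If $\Sigma$ is finite, compose the operators
\[
f(x)\mapsto f(x+2\pi)-e^{2\pi i\xi}f(x),\qquad\xi\in\Sigma .
\]
The result is a nonzero continuous operator on $L^0(\RR)$ which annihilates
every $e_\lambda$, $\lambda\in\Lambda$. So $\Lambda$ is not complete.

Let $\Sigma$ be infinite. The only eigenvalue of the shift is $1$. Apply (W)
with the functions $\phi$ of \S\ref{stationary}. Almost surely, for every open
rational interval $I$ meeting $\Sigma$, the set $\{n:r(n)\in I\}$ has positive
upper density in every Bohr neighbourhood $V\subset\ZZ$ of $0$. Each Bohr
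neighbourhood in $\RR$ of a point of $\Sigma$ contains such a set $V+I$. Hence
$\Sigma\subset\Lambda^\sharp$.

The set $\Sigma$ has a finite accumulation point. By the uniqueness theorem
for entire functions, the $e_\xi$, $\xi\in\Sigma$, span $L^2$ on every bounded
interval. So $\Lambda^\sharp$ is complete, and by Theorem \ref{measure} so is
$\Lambda$. The recurrence fact above, applied to the sequence $r$, lets us use
the Corollary with $\Lambda^\pm=\Lambda$.\qed

\subsection{{}}
For Theorem \ref{weyl} we verify the hypothesis of the Proposition directly.
Given $F\ne0$ and $\eps$, let $b$ run over the $m=2\#\spec F$ pairs
$(\xi,\pm)$ with $\xi\in\spec F$. Take $k$ and $C_1$ from Lemma \ref{main} for
$m$ and $\eps/(1+\|\widehat F\|_1)$, and put $C=C_1\|\widehat F\|_1$.

Let $M$, $N_0$ and $\delta$ be given. If $X=\TT$, set
$w_{\xi,\pm}(n)=\one_\Lambda(\xi\pm n)$. If $X=\RR$, set
\[
w_{\xi,\pm}(n)=\sum_{\lambda\in\Lambda}\varphi(\lambda-\xi\mp n),
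\]
where $\varphi\ge0$ is a nonzero smooth function supported in
$(-\delta,\delta)$, so small that $w_b\le1$. There is $0<a\le1$ such that
\begin{equation}\label{flat}
\sup_x\Big|\sum_{n=1}^N(w_b(n)-a)e^{inx}\Big|=o(N).
\end{equation}

On the circle this follows from (\ref{sums}) with $a=\theta$, since
$\sum_1^Ne^{inx}=\int_0^Ne^{i\lambda x}d\lambda+O(1)$ for $|x|\le\pi$. On the
line, Poisson's formula gives
\[
\Psi_x(y):=\sum_{n\in\ZZ}\varphi(y-n)e^{inx}
=\sum_{p\in\ZZ}\widehat\varphi(x+2\pi p)e^{i(x+2\pi p)y},
\]
and the last series converges absolutely, uniformly for $|x|\le\pi$. So by
(\ref{sums}),
\begin{align*}
\sum_{n=1}^Nw_{\xi,+}(n)e^{inx}
&=\sum_{\lambda\in\Lambda\cap[0,N]}\Psi_x(\lambda-\xi)+O(1)\\
&=\theta\int_0^N\Psi_x(\lambda-\xi)\,d\lambda+o(N)
=a\sum_{n=1}^Ne^{inx}+o(N),
\end{align*}
with $a=\theta\int\varphi$. The other sign is treated in the same way, using
$[-N,0]$.

Take $D$, $L$ and $\gamma$ from Lemma \ref{main} for $\beta=a^m/2$, and put
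$\kappa=\gamma/20LM$. For large $N$, let $Y=[N]$, with the uniform measure and
the cyclic shift $T$, and let $A_b=\{w_b>0\}$. By Parseval's identity and
(\ref{flat}),
\[
\sum_{u=1}^N\Big|\int\phi\cdot(w_b\circ T^u-a)\,d\mu\Big|^2=o(N)
\quad\text{uniformly in }|\phi|\le1 .
\]
For a given $\phi$, therefore, only $o(N)$ of these integrals exceed $\beta/m$
in modulus. For $d\in[D]$ the map $l\mapsto dl$ is at most $D$-to-one modulo
$N$. So we can choose $L$-independent integers $l_{j,b}\in[1,\kappa N]$, one
at a time, such that
\[
\int\prod_{c\le b}w_c\circ T^{d_cl_{j,c}}\,d\mu
\ge a\int\prod_{c<b}w_c\circ T^{d_cl_{j,c}}\,d\mu-\beta/m
\]
for all $d_c\in[D]$. Since $w_b\le\one_{A_b}$, this gives (\ref{hyp}).

Take $S_j$ and $G_{j,b}$ from Lemma \ref{main}, and set
\[
P_j^+=\sum_\xi\widehat F(\xi)e_\xi G_{j,(\xi,+)},\qquad
P_j^-=\sum_\xi\widehat F(\xi)e_\xi\overline{G_{j,(\xi,-)}}.
\]
Then (a) and (b) hold, and $\Delta\le2L\kappa N$ for large $N$.

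By (iii), for each $j$ there are at least $\gamma N$ numbers $t\in[N]$ with
$t+\spec G_{j,b}\subset A_b$ modulo $N$ for all $b$. Discard those within
$3L\kappa N$ of the ends of $[N]$. At least $\gamma N/2$ remain. For these the
inclusions hold without reduction modulo $N$, which gives (d). They exceed
$N_0+\Delta$ when $N$ is large. Since $M(2\Delta+1)<\gamma N/2$, we can select
$M$ of them satisfying (c).\qed

\subsection{{}}\label{iteration}
It remains to prove the Proposition. For all real $u$,
\[
|1-u|^{1/2}\le1-u/2-u^2/8+C_0|u|^3
\]
with an absolute constant $C_0$. For $Q$ as in (\ref{Q}), the variable
$\operatorname{Re}Q(x)$ has mean $0$, variance $\frac12$ and fourth moment at
most $3$. So there are absolute constants $0<\sigma<1$ and $0<q<1$ such that
\begin{equation}\label{gain}
\EE|1-\sigma\operatorname{Re}Q(x)|^{1/2}\le q .
\end{equation}

We describe one step of the construction. Let $f\in L^0(X)$, $\eps$ and $N_0$
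be given. Choose a polynomial $F$ with spectrum in $\Gamma$ such that
$|f-F|\le\eps$ outside a set of measure $\eps$. Take the corresponding $k$ and
$C$, and then $M$ with $2kCM^{-1/2}\le\eps$. Take $\delta<1$ so small that
$\delta|x|kCM^{1/2}\le\eps$ outside a set of measure $\eps$. Now take $S_j$,
$P_j^\pm$ and $t_{j,s}$ from the hypothesis. Let $\Omega$ be $\bigcup S_j$
without the two exceptional sets, so that $\mm(\Omega)>1-3\eps$.

Let $Q_j$ be the random polynomial (\ref{Q}) with frequencies $t_{j,s}$. In
the sum
\[
\frac\sigma2\sum_j\big(P_j^+Q_j+P_j^-\overline{Q_j}\big)
\]
move each frequency by less than $\delta$ into $\Lambda$, as (d) allows, and
call the result $P$. Its spectrum avoids $[-N_0,N_0]$. By (c), the blocks of
each product stay disjoint after this move, so (\ref{block}) still holds with
an additional term $\delta|x|CM^{1/2}$. Thus on $\Omega\cap S_j$,
\[
\EE|P-\sigma f\operatorname{Re}Q_j|\le3\eps,\qquad\EE P^*\le4|f|+10\eps .
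\]
Together with (\ref{gain}), this gives at every point of $\Omega$
\begin{equation}\label{step}
\EE|f-P|^{1/2}\le q|f|^{1/2}+2\sqrt\eps,\qquad
\EE(P^*)^{1/2}\le2|f|^{1/2}+4\sqrt\eps .
\end{equation}

Now put $f_1=f$. At stage $n$ perform this step for $f_n$, with $\eps=4^{-n}$,
with $N_0$ larger than all the previous degrees, and with new independent
variables $\zeta$. We get $\Omega_n$ and $P_n$, and put $f_{n+1}=f_n-P_n$.
Each stage has finitely many outcomes, and $\Omega_n$ is determined by the
stages before the $n$th.

Fix $x$ and $n_0$. Let $\mathcal A_n$ be the event that $x\in\Omega_i$ for
$n_0\le i<n$, and put $a_n=\EE(|f_n(x)|^{1/2}\one_{\mathcal A_n})$.
Conditioning on the earlier stages and using (\ref{step}), we find for
$n\ge n_0$
\[
a_{n+1}\le qa_n+2^{1-n},\qquad
\EE\big(P_n^*(x)^{1/2}\one_{\mathcal A_{n+1}}\big)\le2a_n+2^{2-n}.
\]
Both sequences are therefore summable. So, almost surely on
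$\bigcap\mathcal A_n$,
\begin{equation}\label{end}
f_n(x)\to0,\qquad P_n^*(x)\to0 .
\end{equation}
For every outcome, almost every $x$ lies in all but finitely many $\Omega_n$.
By Fubini's theorem there is an outcome for which (\ref{end}) holds a.e. Since
each $P_n$ follows the previous ones, $\sum P_n$ is a series (\ref{rep}) whose
symmetric partial sums converge to $f$ a.e.\qed

\section{Remarks}

\subsection{{}}
Meeting every Bohr set does not by itself imply completeness. Griesmer
\cite{Gr} constructed a set of integers which meets every Bohr set and misses
$V-V$ for some $V$ with $d^*(V)>0$. By Theorem \ref{measure}(ii) it is not
complete. The set $\ZZ^+$ shows that the hypothesis of Theorem
\ref{measure}(i) does not give convergence a.e.

Menshov spectra of density zero exist \cite{KO01}, and we do not characterize
them; for such sets Theorem \ref{measure}(ii) gives only a necessary
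condition. That condition is specific to the circle. By Theorem \ref{pert} or
\cite{KO99}, a Menshov spectrum for $\RR$ may lie in a small neighbourhood of
$\ZZ$, and so miss a Bohr set.

\subsection{{}}
It is an open problem to describe the sets $\Lambda\subset\RR$ for which the
translates $g(x-\lambda)$ of some function span $L^2(\RR)$; see \cite{LT}.
Theorem \ref{measure} gives a sufficient condition:

\emph{such a function exists whenever $\Lambda^\sharp$ has a finite
accumulation point.}

Indeed, $\Lambda$ is then complete, and the usual argument applies. Let $f_p$
run over the indicators of rational intervals, and take polynomials
$P_{p,n}\to f_p$ a.e.\ with spectrum in $\Lambda$. There is an integrable
weight $w>0$ such that $\sup_n|P_{p,n}|\in L^2(w)$ for every $p$. By dominated
convergence the $e_\lambda$ span $L^2(w)$, and one takes
$\widehat g=\sqrt w$.

\end{document}
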